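\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{o}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Frobenius twists and the Brauer group of the $K(n)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the $K(n)$-local Brauer group of the
$K(n)$-local sphere is non-trivial, a theorem stated by Baker, Richter
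and Szymik for $p>2$ and $n>1$. We obtain an Azumaya algebra as a single
homotopy equalizer, built from the Frobenius of $\overline{\F}_p$ and a
$v_n$-self-map, and we detect its class by one central element in Morava
$K$-theory. The argument works at all primes and all positive heights.
\end{abstract}

\maketitle

\section*{Introduction}

Brauer groups are among the arithmetic invariants of a commutative ring
spectrum which can grow under chromatic localization.

Their definition in this setting is due to Andrew Baker, Birgit Richter
and Markus Szymik~\cite{BRS}. The Brauer group of the sphere spectrum
vanishes~\cite{AG}, whereas the final result of their paper,
\cite[theorem~10.1]{BRS}, states that the $K(n)$-local Brauer group of
$L_{K(n)}S$ is non-trivial for $p>2$ and $n>1$. This is the theorem we
prove here, for every prime~$p$ and every $n\geqslant1$. The argument
in~\cite{BRS} uses the action of the Morava stabilizer group on the
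Lubin-Tate spectrum, the homotopy fixed point spectra of Devinatz and
Hopkins~\cite{DH} and the Galois theory of Rognes~\cite{Rognes}; we
comment on it in Remark~\ref{rem:BRS}. More recently, Itamar Mor has
approached $K(n)$-local Brauer groups through a descent spectral
sequence~\cite{Mor1}, and at height one he has computed the subgroup of
classes which are split by $p$-adic $K$-theory~\cite{Mor2}.

Our proof needs no Lubin-Tate spectra, no Galois theory of ring spectra
and no spectral sequences. Beyond the K\"unneth theorem it takes two
standard results from chromatic homotopy theory: the existence of a
$v_n$-self-map, and the criterion of Hovey and Strickland for
dualizability. The first provides a dualizable $K(n)$-local spectrum $X$
with $\Sigma X\simeq X$. We extend scalars in $F(X,X)$ from $\F_p$ to
$\overline{\F}_p$ and take the fixed points of the Frobenius composed
with conjugation by this equivalence. The result is an Azumaya algebra
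whose $K(n)_0$ contains a central element $z$ with $z^p\neq z$, and this
does not happen for an endomorphism algebra.

The idea of twisting descent data by suspensions is not new. It accounts
for the factor $H^1_{\text{\'et}}(-,\Z)$ in the derived Brauer group of
Bertrand To\"en~\cite{Toen}, and it is used for ring spectra
in~\cite{AG,GL}. The closest precedent known to us is Mor's construction
of Brauer classes from $1$-cocycles for $\Z_p$-extensions
in~\cite[section~4]{Mor2}. Morava $K$-theory is used to study Azumaya
algebras over Lubin-Tate spectra in~\cite[section~8]{BRS} and by Hopkins
and Lurie~\cite{HL}. What we add is the observation that, for the
Frobenius and a periodic spectrum, the twisted algebra can be written
down and detected directly. There are no coherence conditions to check,
because we only ever use a single automorphism.

In Section~\ref{sec:K} we fix our conventions and describe the Morava
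$K$-theory of endomorphism algebras. Section~\ref{sec:descent} contains
the fixed point construction, and in Section~\ref{sec:main} we apply it
to a periodic spectrum and prove the theorem. In Section~\ref{sec:order}
we show in addition that the order of our class is either infinite or
divisible by $2(p^n-1)$.

\section{Azumaya algebras and Morava $K$-theory}\label{sec:K}

Fix a prime $p$ and a height $n\geqslant1$. We write $K=K(n)$ and
$S_K=L_KS$, so that
\[
K_*=\F_p[v_n^{\pm1}],\qquad |v_n|=d=2(p^n-1)\geqslant2.
\]
We work in the symmetric monoidal $\infty$-category of $K$-local spectra;
in particular, smash products are $K$-localized. Algebras are associative
algebras in this category. As usual they can be modelled by $K$-local
$S_K$-algebras in the sense of~\cite{EKMM}, and we leave cofibrant
replacements implicit. Unadorned tensor products are taken over~$\F_p$.

There is a natural and associative K\"unneth isomorphism
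$K_*Y\otimes_{K_*}K_*Z\cong K_*(Y\wedge Z)$. Its compatibility with the
symmetry, which fails at $p=2$, will not be needed. Since $K_*$ is a
graded field and $K_*(-)$ detects equivalences, every non-trivial $Y$ is
faithful, that is, $Y\wedge-$ detects equivalences. We also use the
following two results.
\begin{enumerate}
\item[(D)] A $K$-local spectrum $Y$ is dualizable if and only if $K_*Y$
is finite dimensional over $K_*$~\cite[theorem~8.6]{HoSt}.
\item[(P)] There are a finite $p$-local spectrum $T$ with $K_*T\neq0$, an
integer $m>0$ and a map $\Sigma^mT\to T$ which induces an isomorphism on
$K_*(-)$; see~\cite{Mitchell} and~\cite[theorem~9]{HS}.
\end{enumerate}

We recall the definitions from~\cite[sections 1, 2]{BRS}, writing
$\E(M)=F(M,M)$. An algebra $A$ is \emph{Azumaya} if it is dualizable and
faithful and the action map $\mu_A\colon A\wedge A^\op\to\E(A)$ is an
equivalence. Its class in the Brauer group $\Br_K(S_K)$ is trivial if and
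only if there is an equivalence of algebras
\begin{equation}\label{eq:trivial}
\E(M)\wedge A\simeq\E(N)
\end{equation}
for some non-trivial dualizable $M$ and $N$. The group law is the smash
product.

For dualizable $M$ and $M'$ we have $\E(M)\simeq M\wedge DM$, where $DM$
is the dual, and the canonical algebra map
$\E(M)\wedge\E(M')\to\E(M\wedge M')$ is an equivalence. Taking $M'=DM$
and identifying $\E(DM)$ with $\E(M)^\op$, this map becomes
$\mu_{\E(M)}$. So $\E(M)$ is Azumaya if $M$ is dualizable and
non-trivial.

\begin{lem}\label{lem:End}
Let $M$ be dualizable. The action of $\E(M)$ on $M$ induces an
isomorphism of rings
\[
K_0\E(M)\cong\prod_{i\in\Z/d}\End_{\F_p}(K_iM).
\]
In particular, every central element $z$ of $K_0\E(M)$ satisfies $z^p=z$.
\end{lem}
\begin{proof}
The functor $K_*(-)$ is monoidal and therefore preserves duals, so the
action identifies $K_*\E(M)$ with $\End_{K_*}(K_*M)$. A $K_*$-linear
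endomorphism of degree zero is the same as an endomorphism of $K_iM$ for
each $i$ modulo~$d$. The center of the resulting product of matrix rings
is a product of copies of~$\F_p$.
\end{proof}

We denote by $e_i\in K_0\E(M)$, for $i\in\Z/d$, the central idempotent
which projects onto $K_iM$.

\section{Descent along the Frobenius}\label{sec:descent}

Let $k=\overline{\F}_p$ and let $\sigma\colon k\to k$ be the Frobenius,
$\sigma(x)=x^p$. We first realize $k$ and $\sigma$ by a ring spectrum.
The result is well known, and adjoining roots of unity by localizing a
group ring goes back to~\cite{SVW}.

\begin{lem}\label{lem:W}
There is a $K$-local commutative algebra $W$ with an automorphism
$\sigma$ such that, for every algebra $R$, there is a natural isomorphism
of rings
\[
K_*(W\wedge R)\cong k\otimes K_*R
\]
under which $\sigma\wedge\id$ induces $\sigma\otimes\id$.
\end{lem}
\begin{proof}
Let $\Gamma=k^\times$. The spherical group ring $S[\Gamma]$ is a
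commutative $S$-algebra with $\pi_0S[\Gamma]=\Z[\Gamma]$. Let
$\mathfrak p$ be the kernel of the surjection $\Z[\Gamma]\to k$, and put
$W=L_K(S[\Gamma]_{\mathfrak p})$. Here $S[\Gamma]_{\mathfrak p}$ is the
commutative $S[\Gamma]$-algebra obtained by inverting the elements
outside~$\mathfrak p$; see~\cite[chapters V, VIII]{EKMM}. The $p$-th power
map of $\Gamma$ is an automorphism which preserves $\mathfrak p$, so it
induces an automorphism $\sigma$ of the commutative algebra~$W$.

We have $K_*W=\F_p[\Gamma]_{\mathfrak p}\otimes K_*$. Every element of
$\Gamma$ has finite order prime to $p$, so every $x\in\F_p[\Gamma]$
satisfies $x^{p^r}=x$ for some $r\geqslant1$. If $x$ maps to zero in $k$,
then it is annihilated by $1-x^{p^r-1}$, which maps to~$1$. Thus
$\F_p[\Gamma]_{\mathfrak p}=k$, and $\sigma$ acts on it as the Frobenius.
The K\"unneth theorem now gives the isomorphism. It is multiplicative,
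also for $p=2$, because every element of $k$ comes from $\pi_0W$ and is
therefore central in $K_*(W\wedge R)$.
\end{proof}

The only algebra we need is a simple case of Lang's theorem~\cite{Lang}.

\begin{lem}\label{lem:Lang}
Let $\gamma$ be an automorphism of a finite dimensional $\F_p$-vector
space $U$, and let $\theta=\sigma\otimes\gamma$ act on $k\otimes U$. Then
$\theta-\id$ is surjective, and the natural map
$k\otimes\ker(\theta-\id)\to k\otimes U$ is bijective.
\end{lem}
\begin{proof}
Choose $r\geqslant1$ with $\gamma^r=\id$. Then $\theta$ generates a
semilinear action of $\Gal(\F_{p^r}/\F_p)$ on $\F_{p^r}\otimes U$. By
Hilbert's Theorem~90~\cite[chapter~X, proposition~3]{Serre}, this
$\F_{p^r}$-vector space has a basis fixed by~$\theta$. In the resulting
basis of $k\otimes U$, the map $\theta-\id$ is given in each coordinate
by $x\mapsto x^p-x$, which is surjective with kernel~$\F_p$.
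\end{proof}

\begin{defn}\label{defn:twist}
Let $c$ be an automorphism of an algebra $R$. The \emph{Frobenius twist}
$R^c$ is the homotopy equalizer of the two maps of algebras
\[
\id,\ \sigma\wedge c\colon W\wedge R\lra W\wedge R.
\]
\end{defn}

Limits of algebras are formed on underlying spectra, so $R^c$ is an
algebra whose underlying spectrum is the fibre of $\sigma\wedge c-\id$.
As smash products preserve finite limits, for every algebra $R'$ there is
an equivalence of algebras
\begin{equation}\label{eq:exact}
R'\wedge R^c\simeq(R'\wedge R)^{\id\wedge c}.
\end{equation}

\begin{prop}\label{prop:descent}
Let $c$ be an automorphism of an Azumaya algebra $R$.
\begin{enumerate}
\item The map $R^c\to W\wedge R$ identifies $K_*(R^c)$ with the subring
of $k\otimes K_*R$ fixed by $\sigma\otimes c_*$.
\item Its extension $W\wedge R^c\to W\wedge R$ is an equivalence of
$W$-algebras.
\item The algebra $R^c$ is Azumaya.
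\end{enumerate}
\end{prop}
\begin{proof}
By (D), each $K_iR$ is finite dimensional over $\F_p$. In the long exact
sequence
\[
\cdots\lra K_i(R^c)\lra k\otimes K_iR
\xrightarrow{\ \sigma\otimes c_*-\id\ }k\otimes K_iR\lra\cdots
\]
the labelled map is surjective by Lemma~\ref{lem:Lang}, and this
proves~(1). The same lemma shows that
$k\otimes K_*(R^c)\to k\otimes K_*R$ is bijective, which is~(2).

In particular, $K_*(R^c)$ has the same finite, non-zero dimension as
$K_*R$. So $R^c$ is faithful, and it is dualizable by~(D). For any
dualizable algebra $A$ we have
$W\wedge F(A,A)\simeq F_W(W\wedge A,W\wedge A)$, and this identifies
$W\wedge\mu_A$ with the action map of the $W$-algebra $W\wedge A$. Hence
(2) identifies $W\wedge\mu_{R^c}$ with the equivalence $W\wedge\mu_R$.
Since $W$ is faithful, $\mu_{R^c}$ is an equivalence.
\end{proof}

\section{Azumaya algebras from periodic spectra}\label{sec:main}

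We will twist endomorphism algebras by automorphisms of the following
kind.

\begin{defn}\label{defn:shift}
Let $X$ be dualizable and non-trivial. An automorphism $c$ of the algebra
$\E(X)$ is a \emph{shift by $j$} if there is an equivalence
$f\colon X\wedge S^j\to X$ for which the diagram
\begin{equation}\label{eq:shift}
\begin{CD}
\E(X)\wedge X\wedge S^j @>>> X\wedge S^j\\
@V{c\wedge f}VV @VV{f}V\\
\E(X)\wedge X @>>> X
\end{CD}
\end{equation}
commutes up to homotopy. The horizontal maps are given by the action of
$\E(X)$ on~$X$.
\end{defn}

Every equivalence $f\colon X\wedge S^j\to X$ gives rise to a shift
by~$j$, namely the composite of the equivalences of algebras
\[
\E(X)\xrightarrow{\ -\wedge S^j\ }\E(X\wedge S^j)
\xrightarrow{\ f\circ-\circ f^{-1}\ }\E(X).
\]
The identity is a shift by~$0$. Smashing two diagrams of the
form~\eqref{eq:shift} shows that if $c$ and $c'$ are shifts by $j$ and
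$j'$ of $\E(X)$ and $\E(X')$, then $c\wedge c'$ is a shift by $j+j'$ of
$\E(X)\wedge\E(X')\simeq\E(X\wedge X')$.

\begin{prop}\label{prop:detect}
If $c$ is a shift by $j$ of $\E(X)$ and $d\nmid j$, then the Azumaya
algebra $\E(X)^c$ has a non-trivial class in $\Br_K(S_K)$.
\end{prop}
\begin{proof}
We first find a central element $z$ of $K_0(\E(X)^c)$ with $z^p\neq z$.
The equivalence $f$ induces a $K_*$-linear bijection
$\varphi\colon K_*X\to K_{*+j}X$, and \eqref{eq:shift} says that
$c_*(g)=\varphi g\varphi^{-1}$ for $g\in K_0\E(X)$. In particular,
$c_*(e_i)=e_{i+j}$ for all $i\in\Z/d$. Let $r>1$ be the order of $j$ in
$\Z/d$. Choose $i$ with $e_i\neq0$ and
$\lambda\in\F_{p^r}\setminus\F_p$, and set
\[
z=\sum_{s\in\Z/r}\lambda^{p^s}\otimes e_{i+sj}\ \in\ k\otimes K_0\E(X).
\]
This element is central. The map $\sigma\otimes c_*$ permutes its
summands cyclically, so it lies in $K_0(\E(X)^c)$ by
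Proposition~\ref{prop:descent}(1). The $e_{i+sj}$ are orthogonal
idempotents, and the coefficient of $e_i$ is $\lambda$ in $z$ but
$\lambda^p$ in $z^p$. Thus $z^p\neq z$.

Now suppose that the class is trivial. By~\eqref{eq:trivial}
and~\eqref{eq:exact} there are non-trivial dualizable $M$ and $N$ and
equivalences of algebras
\[
\E(N)\simeq\E(M)\wedge\E(X)^c\simeq\E(M\wedge X)^{\id\wedge c}.
\]
Since $\id\wedge c$ is again a shift by $j$, the first part of the proof
yields a central element $z$ of $K_0\E(N)$ with $z^p\neq z$. This
contradicts Lemma~\ref{lem:End}.
\end{proof}

\begin{thm}\label{thm:main}
For every prime $p$ and every $n\geqslant1$, the $K(n)$-local Brauer
group of $L_{K(n)}S$ is non-trivial.
\end{thm}
\begin{proof}
Take $\Sigma^mT\to T$ as in (P), and put
\[
X=L_K(T\vee\Sigma T\vee\dots\vee\Sigma^{m-1}T).
\]
This spectrum is dualizable and non-trivial. Its suspension is
$L_K(\Sigma T\vee\dots\vee\Sigma^mT)$, so the self-map on the last
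summand and the identity on the others give an equivalence
$X\wedge S^1\to X$. Let $c$ be the associated shift by $1$ of $\E(X)$.
Then $\E(X)^c$ is Azumaya by Proposition~\ref{prop:descent}, and its
class is non-trivial by Proposition~\ref{prop:detect}, because
$d\geqslant2$.
\end{proof}

\begin{rem}\label{rem:BRS}
The algebra proposed in the proof of~\cite[theorem~10.1]{BRS} is
$(B\langle C\rangle)^{hG}$, where $B$ is a faithful
$(G\ltimes C)$-Galois extension of $S_K$ and $B\langle C\rangle$ is the
twisted group algebra. We have not built on this example, since its class
appears to us to be trivial, for the following reason. There is an
equivalence $B\langle C\rangle\simeq F_{B^{hC}}(B,B)$, with $G$ acting on
the right hand side by conjugation, and Galois descent along
$S_K\to B^{hC}$ gives a $G$-equivariant equivalence
$B\simeq B^{hC}\wedge B^{hG}$. Then
$B\langle C\rangle\simeq B^{hC}\wedge\E(B^{hG})$ with $G$ acting on the
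first factor only, and the homotopy fixed points are $\E(B^{hG})$. None
of our arguments depends on this remark.
\end{rem}

\section{The order of the Brauer class}\label{sec:order}

Proposition~\ref{prop:detect} also applies to the powers of our example,
since Frobenius twists are compatible with smash products.

\begin{lem}\label{lem:product}
Let $c_1$ and $c_2$ be automorphisms of Azumaya algebras $R_1$ and $R_2$.
Then there is an equivalence of algebras
$R_1^{c_1}\wedge R_2^{c_2}\simeq(R_1\wedge R_2)^{c_1\wedge c_2}$.
\end{lem}
\begin{proof}
As $\sigma$ is a map of commutative algebras, the multiplication
\[
(W\wedge R_1)\wedge(W\wedge R_2)\lra W\wedge R_1\wedge R_2
\]
is a map of algebras which intertwines
$(\sigma\wedge c_1)\wedge(\sigma\wedge c_2)$ with
$\sigma\wedge c_1\wedge c_2$. It therefore induces a map of algebras
$R_1^{c_1}\wedge R_2^{c_2}\to(R_1\wedge R_2)^{c_1\wedge c_2}$. After
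smashing with $W$, Proposition~\ref{prop:descent}(2) identifies this map
with the equivalence
\[
(W\wedge R_1)\wedge_W(W\wedge R_2)\lra W\wedge R_1\wedge R_2.
\]
The claim follows because $W$ is faithful.
\end{proof}

\begin{cor}\label{cor:order}
The class constructed in the proof of Theorem~\ref{thm:main} has infinite
order or order divisible by $2(p^n-1)$.
\end{cor}
\begin{proof}
For $j\geqslant1$, Lemma~\ref{lem:product} identifies the $j$-th smash
power of $\E(X)^c$ with the Frobenius twist of $\E(X^{\wedge j})$ by
$c^{\wedge j}$, which is a shift by~$j$. By
Proposition~\ref{prop:detect}, its class can only be trivial if $d$
divides~$j$.
\end{proof}

\end{document}
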